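\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DA}{{\rm A}}
\newcommand{\CX}{\mathcal{C}\mkern-1mu X}
\newcommand{\GX}{\mathcal{G}\mkern-1mu X}
\newcommand{\MX}{\mathcal{M}\mkern-1mu X}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mo}{M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
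\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Maximal geometric quotients via an invariant monomial]{Maximal geometric quotients of flag varieties via an invariant monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L30, 14E30; Secondary 14L24, 14M15}

\begin{document}

\begin{abstract}
Barban, Bianco and Sol\'a Conde have shown that the complete flag variety of a simple group, if of dimension at least four, has a maximal geometric quotient by the maximal torus. This quotient is a Mori dream space with the same Cox ring as the flag variety, and its envelope is the Chow quotient. We give a short proof of their theorem, in which the study of unstable loci and stabilizers is replaced by one explicit invariant monomial in the extremal Pl\"ucker coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

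A projective variety with a torus action has many quotients. Mumford's Geometric Invariant Theory (GIT, cf. \cite{MFK}) attaches one to each linearized ample line bundle, and all of them are dominated by the {\em Chow quotient} of Kapranov, Sturmfels and Zelevinsky (cf. \cite{KSZ}). For the action of a maximal torus on a rational homogeneous variety, the Chow quotient has recently been described in several cases (cf. \cite{BOS,BiS,OS}), and its geometry is intricate already in low rank.

Looking for a more tractable object, Barban, Bianco and Sol\'a Conde introduced in \cite{BBS} the {\em maximal geometric quotients} ({\em MG quotients}, cf. Definition~\ref{def:MG}), which have every GIT quotient among their rational contractions. When an MG quotient $\MX$ is a Mori dream space, the normalized graph $\Env(\MX)$ of its small $\Q$-factorial modifications maps birationally onto the normalized Chow quotient $\CX$. The purpose of this paper is to give a simpler proof of their main result (cf. \cite[Theorems~1.1,~4.1]{BBS}).

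\begin{theorem}\label{thm:main}
Let $G$ be a simple group, and let a maximal torus $H\subset G$ act on the left on the complete flag variety $X=G/B$. If $\dim X\geq 4$, then $X$ has a geometric GIT quotient $\MX$ with the following properties:
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=22pt]
\item $\MX$ is a Mori dream space of Picard number $2\rk(H)$, and the $\C$-algebras $\Cox(\MX)$ and $\Cox(X)$ are isomorphic;
\item $\MX$ is an MG quotient;
\item the natural birational map from $\Env(\MX)$ to $\CX$ is an isomorphism.
\end{enumerate}
\end{theorem}

The difficulty is to find a geometric quotient that loses no divisor of $X$, and that is a principal bundle in codimension one. In \cite{BBS} the unstable divisors are determined for a general linearization, by means of the Hilbert--Mumford criterion and of a classification of the divisorial Bia\l ynicki-Birula cells, which rests on Bend-and-Break. The resulting inequalities are solved using the tables of root systems. The quotient is then studied through a separate computation of stabilizers, Kempf's descent lemma, and B\"aker's theorem on quotients of Mori dream spaces (cf. \cite{Baker}).

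Our proof uses none of these tools. Let $\omega_i$ and $\alpha_i$ be the fundamental weights and the simple roots, and let $p_\nu$ be the extremal Pl\"ucker coordinate of weight $\nu$. We write down, by one formula valid in all types, an $H$-invariant monomial
\[
F=\prod_{i}\,p_{\omega_i}^{\,b_i}\;p_{\omega_i-\alpha_i}\;p_{\alpha_i-\omega_i}^{\,d_i+2}
\]
with positive exponents. On the affine open set $F\neq0$ the ratios $p_{\omega_i}/p_{\omega_i-\alpha_i}$ trivialize the action. Since no lowest weight coordinate occurs in $F$, the translates of this open set by the Weyl group cover $X$ up to codimension two. Thus semistability and freeness are obtained at once, and the Cox ring of the quotient can be read from its definition. Besides the Borel--Weil theorem and the construction of GIT quotients, we only need two general theorems, due to Hu--Keel and to B\"aker--Hausen--Keicher. Both are also used in \cite{BBS}, and they are stated in Section~\ref{sec:prelim}. The monomial is constructed in Section~\ref{sec:flags}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

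Linearizations on $G/B$ without unstable divisors had been studied before \cite{BBS}. Zhgoon obtained them from the Hilbert--Mumford criterion for groups without factors of type $\DA$ (cf. \cite[Theorem~1.11]{Zh}; see \cite[\S3]{BKN} for type $\DA$), and Sepp\"anen and Tsanov related them to Mori theory for actions of semisimple subgroups (cf. \cite{ST}). The idea of exploiting the irreducibility of the divisors $p_\nu=0$ appears in the work of Serganova and Skorobogatov on $G/P$, with $P$ maximal, where it is combined with the Hilbert--Mumford criterion and with tables (cf. \cite[\S2]{SS}). Reading the local properties of a quotient from the degrees of nonvanishing sections is a standard technique in the theory of Cox rings (cf. \cite{BH}, \cite[Chapter~3]{ADHL}). Finally, we follow \cite[Proposition~4.7]{BBS} in deducing (2) and (3) from the graded isomorphism of Cox rings. Our contribution is the use of the monomial $F$ to reach that isomorphism.

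\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All varieties are complex and irreducible. Among normal projective varieties, a {\em contraction} is a surjective morphism whose fibers are connected, and a {\em small $\Q$-factorial modification} (SQM) is a birational map of $\Q$-factorial varieties which is an isomorphism in codimension one. An SQM followed by a contraction is a {\em rational contraction}.

For a Weil divisor $D$ on a normal projective variety $M$, the space $\HH^0(M,D)\subset\C(M)$ consists of zero and of the functions $g$ with $\dv(g)+D\geq0$. If the classes of $D_1,\dots,D_\rho$ are a $\Z$-basis of $\Cl(M)$, the {\em Cox ring} of $M$ is
\[
\Cox(M):=\bigoplus_{m\in\Z^\rho}\HH^0(M,m_1D_1+\dots+m_\rho D_\rho).
\]
If moreover $M$ is $\Q$-factorial, then $\Pic(M)\simeq\Z^\rho$. In particular $\Pic^0(M)=0$, numerically trivial line bundles are trivial, and $\rho$ is the Picard number of $M$.

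\subsection{Mori dream spaces and envelopes}

We refer to \cite[Definition~1.10]{HK} for the notion of {\em Mori dream space} (MDS). The next statement contains all that we need about it.

\begin{theorem}[{\cite[Proposition~2.9, Lemma~1.6, Proposition~1.11]{HK}}]\label{thm:HK}
Let $M$ be a normal $\Q$-factorial projective variety with $\Cl(M)\simeq\Z^\rho$ and finitely generated Cox ring. Then $M$ is an MDS. It has finitely many SQMs $M\dashrightarrow M_i$ and, for every effective divisor $D$, the natural map $M\dashrightarrow\Proj\bigoplus_{k\geq0}\HH^0(M,kD)$ is a rational contraction.
\end{theorem}

The {\em envelope} $\Env(M)$ is the normalization of the closure of the image of the map $M\dashrightarrow\prod_iM_i$, where the identity is counted among the SQMs.

\subsection{GIT, Chow and MG quotients}

Let a torus $H$ act on a normal projective variety $X$, and let $L$ be a linearized ample line bundle. For a section $f$ we set $X_f:=\{x\in X\mid f(x)\neq0\}$. The semistable locus $X^{\sst}$ is the union of the affine open sets $X_f$, where $f$ is an invariant section of a positive power of $L$. If it is nonempty, the {\em GIT quotient} is the surjective morphism
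\[
\pi\colon X^{\sst}\longrightarrow\GX:=\Proj\bigoplus_{k\geq0}\HH^0(X,L^{\otimes k})^H
\]
onto a normal projective variety. Each $\pi(X_f)$ is an affine open set, with coordinate ring $\cO(X_f)^H$ and inverse image $X_f$. If all semistable points have finite stabilizers, then the quotient is {\em geometric}, that is, the fibers of $\pi$ are orbits (cf. \cite[Chapter~1]{MFK}). Only finitely many semistable loci occur as $L$ varies.

The {\em normalized Chow quotient} $\CX$ is the normalization of the closure, in the Chow variety of $X$, of the family of closures of general orbits. We will use it only through the following description.

\begin{theorem}[{\cite[Proposition~2.5, Corollary~2.6]{BHK}}]\label{thm:BHK}
Let $\GX_1,\dots,\GX_s$ be the GIT quotients of $X$ by $H$. Then $\CX$ is isomorphic, compatibly with the rational maps from $X$, to the normalization of the closure of the image of $X\dashrightarrow\prod_j\GX_j$.
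\end{theorem}

\begin{definition}[{\cite[\S2.5]{BBS}}]\label{def:MG}
A $\Q$-factorial geometric GIT quotient of $X$ is an {\em MG quotient} if its natural map to each GIT quotient of $X$ is a rational contraction.
\end{definition}

\section{Extremal coordinates on flag varieties}\label{sec:flags}

Passing to the adjoint group changes neither the orbits nor the GIT quotients, and the flag varieties of simple groups have dimension at least four except in types $\DA_1$ and $\DA_2$. We may therefore fix the following setting for the rest of the paper.

\begin{setup}\label{set:flags}
The group $G$ is simple and adjoint, of rank $n$ and of type different from $\DA_1$, $\DA_2$. A maximal torus $H$ of a Borel subgroup $B$ acts on $X=G/B$.
\end{setup}

We denote by $W$ the Weyl group, by $\Lambda=\bigoplus_i\Z\omega_i$ the weight lattice, and by $\Mo(H)=\bigoplus_i\Z\alpha_i\subset\Lambda$ the character lattice of $H$.

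\subsection{The grading of the Cox ring}

By the Borel--Weil theorem, there is an isomorphism $\lambda\mapsto L(\lambda)$ from $\Lambda$ to $\Pic(X)$ such that $\HH^0(X,L(\lambda))$ is zero unless $\lambda$ is dominant, in which case it is the irreducible module of highest weight $\lambda$ for the universal cover of $G$. The bundle $L(\lambda)$ is ample if and only if $\lambda$ is strictly dominant. By irreducibility, the domain
\[
R:=\Cox(X)=\bigoplus_{\lambda\in\Lambda}\HH^0(X,L(\lambda))
\]
is generated by the spaces $\HH^0(X,L(\omega_i))$, so it is finitely generated. The weight spaces $R_{(\lambda,\mu)}:=\HH^0(X,L(\lambda))_\mu$ define a grading of $R$ by the lattice
\[
\Gamma:=\{(\lambda,\mu)\in\Lambda\times\Lambda\mid\lambda-\mu\in\Mo(H)\}=\bigoplus_{i=1}^n\big(\Z(\omega_i,\omega_i)\oplus\Z(0,\alpha_i)\big),
\]
and the words {\em homogeneous} and {\em degree} will always refer to it.

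The $H$-linearizations of $L(\lambda)$ are the twists of its natural linearization by the weights $-\mu$ with $(\lambda,\mu)\in\Gamma$. Let us call $(\lambda,\mu)$ {\em ample} if $\lambda$ is strictly dominant. Then the GIT quotients of $X$ are the nonempty varieties of the form
\[
\GX_\gamma:=\Proj\bigoplus_{k\geq0}R_{k\gamma},\qquad\gamma\in\Gamma\text{ ample}.
\]

A {\em fraction} will be a quotient $h=a/b$ of nonzero homogeneous elements of $R$. It has a degree $\deg a-\deg b\in\Gamma$ and a divisor $\dv(a)-\dv(b)$ on $X$, which is effective if and only if $h\in R$. A fraction of degree $(0,\alpha)$ is a rational function of weight $\alpha$.

\begin{lemma}\label{lem:fractions}
Every $H$-invariant divisor on $X$ is the divisor of a fraction, unique up to a scalar. The fractions of degree zero are the nonzero elements of $\C(X)^H$.
\end{lemma}

\begin{proof}
An effective divisor is cut out by a section of some $L(\lambda)$, unique up to a scalar, so this section is a weight vector when the divisor is invariant. Taking differences we get the first claim. If $g\in\C(X)^H$ is nonzero and $\dv(g)=\dv(h)$, then the fraction $h$ is a rational function proportional to $g$, hence of weight zero.
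\end{proof}

\subsection{An invariant monomial}

Consider the set $E:=W\omega_1\sqcup\dots\sqcup W\omega_n$. Since the dual of a fundamental module is fundamental, we have $E=-E$. For $\nu\in W\omega_i$, the {\em extremal Pl\"ucker coordinate} $p_\nu$ is a generator of the line $R_{(\omega_i,\nu)}$.

\begin{remark}\label{rem:prime}
The divisors $\dv(p_\nu)$, $\nu\in E$, are prime, because $\omega_i$ is not a sum of two nonzero dominant weights. They are pairwise distinct, because the $p_\nu$ have different degrees.
\end{remark}

Let $\eta_i:=\omega_i-\alpha_i$ be the image of $\omega_i$ by the $i$-th simple reflection, and set
\[
S:=\{\omega_i,\ \eta_i,\ -\eta_i\mid i=1,\dots,n\}\subset E.
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
In the situation of Setup~\ref{set:flags}, the following hold:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=22pt]
\item the degrees of the $p_\nu$, $\nu\in S$, generate the group $\Gamma$;
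\item the translates $\sigma S$, $\sigma\in W$, have no common element;
\item there exist positive integers $m_\nu$ such that $\sum_{\nu\in S}m_\nu\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\deg p_{\omega_i}=(\omega_i,\omega_i)$ and $\deg p_{\omega_i}-\deg p_{\eta_i}=(0,\alpha_i)$, which gives (a). Let us now write the Cartan matrix as $2I-(a_{ij})$, in such a way that
\[
\eta_i=-\omega_i+\sum_ja_{ij}\omega_j.
\]
The integer $a_{ij}$ is positive if the nodes $i,j$ of the Dynkin diagram are adjacent, and zero otherwise. As the type is not $\DA_1$, every node has a neighbor, so every element of $S$ has a positive coordinate in the basis $\omega_1,\dots,\omega_n$. On the other hand, every $W$-orbit contains an antidominant weight. Hence $S$ contains no $W$-orbit, which is (b).

For (c), set $d_j:=\sum_ia_{ij}\geq1$ and $b_j:=\big(\sum_id_ia_{ij}\big)-1\geq0$. The coefficient of $\omega_j$ in $\sum_i(d_i+1)\eta_i$ is $-(d_j+1)+\sum_i(d_i+1)a_{ij}=b_j$. Therefore
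\begin{equation}\label{eq:relation}
\sum_{i=1}^n\big(b_i\,\omega_i+\eta_i+(d_i+2)(-\eta_i)\big)=0.
\end{equation}
If $b_j=0$, then $j$ has a unique neighbor $i$, and $a_{ij}=d_i=1$. The equality $d_i=1$ says that $j$ is the unique neighbor of $i$ and that $a_{ji}=1$, so the type is $\DA_2$. This being excluded, all the coefficients in \eqref{eq:relation} are positive.
\end{proof}

\begin{example}
Relation \eqref{eq:relation} says that the monomial $F$ of the Introduction has weight zero. In type $\DA_3$, writing $p_I$ for the coordinate of weight $\sum_{i\in I}e_i$, it is
\[
F=(p_1\,p_{12}\,p_{123})\,(p_2\,p_{13}\,p_{124})\,(p_{134}^3\,p_{24}^4\,p_3^3).
\]
Each index occurs eight times, and the coordinates $p_4$, $p_{34}$, $p_{234}$ are missing.
\end{example}

\begin{remark}
The existence of positive numbers $c_i$ such that $\sum_ic_i\eta_i$ is strictly dominant is also shown in \cite[\S5.2.1]{BBS}, by the Perron--Frobenius theorem. There it serves a different purpose, namely the study of wall crossings after the main theorem has been proved. Above we have used the explicit solution $c_i=d_i+1$.
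\end{remark}

\section{The MG quotient}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. The linearization will be a small perturbation of the degree of $F$. For a nonzero homogeneous $f\in R$, let $\Gamma_f\subset\Gamma$ be the group of degrees of the fractions having neither zeros nor poles on $X_f$. It contains the degree of every homogeneous factor of $f$.

\begin{proposition}\label{prop:theta}
There exists an ample $\theta\in\Gamma$ such that, as $f$ varies among the nonzero elements of the spaces $R_{k\theta}$, $k>0$:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=22pt]
\item the union $O$ of the sets $X_f$ with $\Gamma_f=\Gamma$ has complement of codimension at least two in $X$;
\item the sets $X_f$ with $\Gamma_f$ of finite index in $\Gamma$ cover the semistable locus $X^{\sst}_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ act on $\Gamma$ by $\sigma(\lambda,\mu)=(\lambda,\sigma\mu)$, so that $\sigma(\deg p_\nu)=\deg p_{\sigma\nu}$. By Lemma~\ref{lem:key}~(a), the cone
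\[
C:=\sum_{\nu\in S}\Q_{>0}\deg p_\nu
\]
is open in $\Gamma_\Q:=\Gamma\otimes\Q$, and its elements are ample because $S$ contains every $\omega_i$. By Lemma~\ref{lem:key}~(c), it contains a point of the form $(\lambda,0)$, which is fixed by $W$. Thus $\bigcap_{\sigma\in W}\sigma C$ is open and nonempty. We fix finitely many homogeneous generators of $R$, and choose $\theta\in\bigcap_\sigma\sigma C$ outside the finitely many proper subspaces of $\Gamma_\Q$ spanned by degrees of generators. After replacing $\theta$ with a multiple, for every $\sigma\in W$ there is a monomial $F_\sigma\in R_\theta$ whose factors are exactly the $p_\nu$, $\nu\in\sigma S$.

By Lemma~\ref{lem:key}~(a) we have $\Gamma_{F_\sigma}=\sigma\Gamma=\Gamma$. By Lemma~\ref{lem:key}~(b) and Remark~\ref{rem:prime}, the common zero locus of the $F_\sigma$ contains no divisor. This proves (i).

The spaces $R_{k\theta}$ are spanned by monomials $f$ in the generators, so the corresponding sets $X_f$ cover $X^{\sst}_\theta$. The degrees of the generators occurring in such an $f$ belong to $\Gamma_f$, and their span contains $\theta$. By the choice of $\theta$ this span is $\Gamma_\Q$, and (ii) follows.
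\end{proof}

From now on we fix such a $\theta$, and consider the quotient $\pi\colon X^{\sst}_\theta\to\MX:=\GX_\theta$.

\begin{proposition}\label{prop:cox}
The quotient $\MX$ is geometric and $\Q$-factorial. Moreover, $\Cl(\MX)\simeq\Gamma$, and $\Cox(\MX)\simeq R$ as $\Gamma$-graded $\C$-algebras.
\end{proposition}

\begin{proof}
Let $f\in R_{k\theta}$ be nonzero, with $k>0$. If $(0,\alpha)\in\Gamma_f$, then $X_f$ carries an invertible function of weight $\alpha$, so $\alpha$ is trivial on the stabilizer of every point of $X_f$. By Proposition~\ref{prop:theta}~(ii), semistable points have finite stabilizers. Hence $\pi$ is a geometric quotient, and all its fibers have dimension $n$.

If $\Gamma_f=\Gamma$, we may choose invertible functions $u_1,\dots,u_n$ on $X_f$ of weights $\alpha_1,\dots,\alpha_n$. The weight decomposition then exhibits $\cO(X_f)$ as the Laurent polynomial ring $\cO(X_f)^H[u_1^{\pm1},\dots,u_n^{\pm1}]$, that is, $X_f\simeq\pi(X_f)\times H$ equivariantly. So $O\to\pi(O)$ is a Zariski locally trivial principal $H$-bundle, and $\C(\MX)=\C(X)^H$. The complement of $O$ has codimension at least two by Proposition~\ref{prop:theta}~(i), and so does the complement of $\pi(O)$, since the fibers of $\pi$ have constant dimension. Consequently, pulling back to $O$ and taking closures identifies the Weil divisors of $\MX$ with the invariant divisors of $X$. This identification matches effective divisors with effective divisors, and preserves the divisor of every nonzero $g\in\C(\MX)$.

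For a fraction $h$, let $D(h)$ be the divisor on $\MX$ corresponding to $\dv(h)$. By Lemma~\ref{lem:fractions}, every Weil divisor on $\MX$ has this form, and $D(h)$ is principal if and only if $\deg h=0$. Every element of $\Gamma$ is the degree of a fraction, by Lemma~\ref{lem:key}~(a), so $D(h)\mapsto\deg h$ induces an isomorphism $\Cl(\MX)\simeq\Gamma$. For a nonzero $g\in\C(\MX)$, the divisor $\dv(g)+D(h)=D(gh)$ is effective if and only if $gh\in R$. We get bijections
\begin{equation}\label{eq:sections}
\HH^0(\MX,D(h))\longrightarrow R_{\deg h},\qquad g\longmapsto gh,
\end{equation}
which are compatible with products. Letting $h$ run over the Laurent monomials in $2n$ fractions whose degrees form a basis of $\Gamma$, we obtain $\Cox(\MX)\simeq R$.

Finally, let $h$ be a fraction and assume that $\Gamma_f$ has finite index $m$. Then $h^m=gu$, where $\deg g=0$ and $u$ has neither zeros nor poles on $X_f$, so $mD(h)=\dv(g)$ on $\pi(X_f)$. Finitely many of these open sets cover $\MX$, hence $D(h)$ is $\Q$-Cartier.
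\end{proof}

Since $R$ is finitely generated, Theorem~\ref{thm:HK} applies to $\MX$.

\begin{proposition}\label{prop:models}
The natural map from $\MX$ to any GIT quotient of $X$ is a rational contraction, and every SQM of $\MX$ is one of these maps.
\end{proposition}

\begin{proof}
Let $D$ be an effective divisor on $\MX$, of class $\gamma\in\Gamma$. By \eqref{eq:sections}, the rational contraction attached to $D$ by Theorem~\ref{thm:HK} is the map
\[
\MX\dashrightarrow\Proj\bigoplus_{k\geq0}R_{k\gamma}
\]
defined by the ratios of elements of $R_{k\gamma}$, seen in $\C(X)^H=\C(\MX)$. When $\gamma$ is ample, this is the natural map to $\GX_\gamma$. Every GIT quotient is defined by an ample $\gamma$ with $R_\gamma\neq0$, so the first claim follows.

An SQM $\MX\dashrightarrow M'$ is the map attached to the strict transform $D$ of an effective ample divisor on $M'$, so it suffices to show that the class $\gamma$ of such a $D$ is ample as an element of $\Gamma$. By ampleness on $M'$, the class $k\gamma-\theta$ is effective for $k\gg0$. Then $R_{k\gamma-\theta}\neq0$, so the first component of $k\gamma-\theta$ is dominant. Since that of $\theta$ is strictly dominant, so is that of $\gamma$.
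\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) follows from Proposition~\ref{prop:cox} and Theorem~\ref{thm:HK}, as $\Gamma$ has rank $2n$. Statement (2) is then the first claim of Proposition~\ref{prop:models}.

For (3), let $Z$ be the closure of the image of $X$ in the product of all its GIT quotients, and $Z'$ the closure of the image of $\MX$ in the product of its SQMs. By Proposition~\ref{prop:models}, the SQMs are among the GIT quotients, and each of the remaining GIT quotients receives a morphism from an SQM, compatible with the maps from $X$. Hence $Z$ is the graph of a morphism defined on $Z'$, and $Z\simeq Z'$. Normalizing, and using Theorem~\ref{thm:BHK}, we conclude that the natural map $\Env(\MX)\to\CX$ is an isomorphism.
\end{proof}

\begin{remark}
The assumptions on the Dynkin diagram were used only in Lemma~\ref{lem:key}, whose proof works on each connected component. Theorem~\ref{thm:main} therefore holds, with the same proof, for every semisimple group without simple factors of type $\DA_1$ or $\DA_2$.
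\end{remark}

\begin{thebibliography}{99}

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface.
\newblock {\em Cox rings}.
\newblock Cambridge University Press, Cambridge, 2015.

\bibitem{Baker}
H.~B\"aker.
\newblock Good quotients of Mori dream spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 139:3135--3139, 2011.

\bibitem{BHK}
H.~B\"aker, J.~Hausen, and S.~Keicher.
\newblock On Chow quotients of torus actions.
\newblock {\em Michigan Math. J.}, 64:451--473, 2015.

\bibitem{BBS}
L.~Barban, M.~Bianco, and L.~E. Sol\'a~Conde.
\newblock Maximal geometric quotients of flag varieties.
\newblock arXiv:2610.37163, 2026.

\bibitem{BOS}
L.~Barban, G.~Occhetta, and L.~E. Sol\'a~Conde.
\newblock Quotients of flag varieties and their birational geometry.
\newblock arXiv:2509.05063, 2025.

\bibitem{BH}
F.~Berchtold and J.~Hausen.
\newblock Cox rings and combinatorics.
\newblock {\em Trans. Amer. Math. Soc.}, 359:1205--1252, 2007.

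\bibitem{BiS}
M.~Bianco and L.~E. Sol\'a~Conde.
\newblock Singular del Pezzo surfaces and isotropic flag varieties.
\newblock arXiv:2601.08704, 2026.

\bibitem{BKN}
I.~Biswas, S.~S. Kannan, and D.~S. Nagaraj.
\newblock On a smooth compactification of $\mathrm{PSL}(n,\C)/T$.
\newblock arXiv:1501.04031, 2015.

\bibitem{HK}
Y.~Hu and S.~Keel.
\newblock Mori dream spaces and GIT.
\newblock {\em Michigan Math. J.}, 48:331--348, 2000.

\bibitem{KSZ}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky.
\newblock Quotients of toric varieties.
\newblock {\em Math. Ann.}, 290:643--655, 1991.

\bibitem{MFK}
D.~Mumford, J.~Fogarty, and F.~Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer, Berlin, third edition, 1994.

\bibitem{OS}
G.~Occhetta and L.~E. Sol\'a~Conde.
\newblock A two-step approach to Chow quotients.
\newblock arXiv:2605.05943, 2026.

\bibitem{ST}
H.~Sepp\"anen and V.~V. Tsanov.
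\newblock Unstable loci in flag varieties and variation of quotients.
\newblock arXiv:1607.04231, 2016.

\bibitem{SS}
V.~Serganova and A.~Skorobogatov.
\newblock Del Pezzo surfaces and representation theory.
\newblock {\em Algebra Number Theory}, 1:393--419, 2007.

\bibitem{Zh}
V.~S. Zhgoon.
\newblock Variation of Mumford's quotients for the maximal torus action on a flag variety.
\newblock arXiv:math/0610014, 2006.

\end{thebibliography}

\end{document}
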